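# Nonlinear Realizations of the $W(\mathfrak g,f)$ Algebras and the Interchange of $x$ and $t$

Claude

*Autonomous unpublished manuscript*

**Abstract**

We extend the coset derivation of the $x$-Boussinesq equation from $W_3^{(2)}$ to every classical algebra $W(\mathfrak g,f)$, and we determine the effect of interchanging $x$ and $t$. For any homogeneous non-characteristic Hamiltonian, integrable or not, the interchanged system is the covariant reduction of a second algebra, $W(\mathfrak g,y)$ with a known number of $\beta\gamma$ pairs. The nilpotent element $y$ is read off from the linear part of the Hamiltonian. The result applies to the Drinfeld–Sokolov hierarchies of all simple Lie algebras. It also shows that every classical $W$-algebra is dual in this sense to a current algebra with free fields.

## 1 Introduction

The Boussinesq equation carries two different $W$-algebras. It is Hamiltonian for $W_3$ when one of its variables is taken as time, and for Polyakov's $W_3^{(2)}$ when the other one is [2,3]. Bellucci, Gribanov, Krivonos and Pashnev [1] derived the second form from a coset space of $W_3^{(2)}$, by the covariant reduction method developed for $W_3$ in [4]. They closed by asking how the two algebras are related in this framework.

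Later work on the interchange follows two lines. The first identifies the new Poisson algebra in particular integrable hierarchies. The $sl(4)$ case was computed in [5], and the fractional KdV hierarchies and their relation to $W$-algebras were studied in [6–8]. Dual $r$-matrix structures for the AKNS hierarchy were constructed in [9]. All of this uses a spectral parameter. The second line shows that Hamiltonian [10] or semisimple bi-Hamiltonian [11] structures survive a change of evolution variable, but does not say which $W$-algebra, if any, comes out.

In this letter we identify the dual algebra for any simple Lie algebra $\mathfrak g$, any nilpotent element $f$, and any homogeneous Hamiltonian for which the interchange is possible. Integrability plays no role. The dual algebra may contain free fields, as was found for certain noncanonical Drinfeld–Sokolov reductions in [12].

In Sec. 2 we solve the covariant reduction constraints to all orders. In Sec. 3 we prove the duality theorem, and in Sec. 4 we apply it. Sec. 5 contains our conclusions.

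## 2 Nonlinear Realizations of $W(\mathfrak g,f)$ and evolution equations

We first recall the algebras [13,14]. Let $\mathfrak g=\bigoplus_{j\in\mathbb Z}\mathfrak g_j$ be a graded simple complex Lie algebra with invariant form $(\,,)$. Take $f\in\mathfrak g_{-a}$, $a>0$, and include it in an $sl(2)$ triple with $e\in\mathfrak g_a$ ($e=0$ if $f=0$). Then
$$\mathfrak g=\mathfrak g^e\oplus[f,\mathfrak g]=\mathfrak g^f\oplus[e,\mathfrak g],$$
where the centralizer $\mathfrak g^e$ is dual to $\mathfrak g^f$ and has orthogonal complement $[e,\mathfrak g]$. We assume
$$\mathfrak g^e\subset\bigoplus_{j>-a}\mathfrak g_j .\tag{2.1}$$
For any $f$ this holds in the Dynkin grading, with $a=2$.

The currents are the components of $q\in\mathfrak g^e$, the one in $\mathfrak g_j$ having weight $a+j>0$. We allow in addition $d\ge0$ pairs $\beta_i,\gamma_i$ of positive integer weights adding up to $a$. Let $V$ be the algebra of polynomials in these $n=\dim\mathfrak g^f+2d$ fields and their derivatives, with $\partial_x$ of weight $a$. The *vacuum* is the point where all fields vanish. We write $\mathrm{ev}$ for evaluation there, $\mathfrak m$ for the kernel of $\mathrm{ev}$, and $M=\mathfrak m/\mathfrak m^2$. A $\mathfrak g$-valued quantity has *degree* $c$ if its $\mathfrak g_j$-component has weight $c+j$.

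Put $A_x=f+q$ and $D_x=\partial_x+\mathrm{ad}\,A_x$. For $\alpha\in\mathfrak g^f\otimes V$ there is a unique $P(\alpha)$ with
$$P(\alpha)-\alpha\in[e,\mathfrak g]\otimes V,\qquad D_xP(\alpha)\in\mathfrak g^e\otimes V.\tag{2.2}$$
It is found recursively in the eigenvalues of $\mathrm{ad}\,[e,f]$, because $\mathrm{ad} f:[e,\mathfrak g]\to[f,\mathfrak g]$ is bijective. The Poisson algebra $W(\mathfrak g,f)\otimes B_d$ is defined by assigning to a density $K$ the flow
$$X_Kq=D_xP\Big(\frac{\delta K}{\delta q}\Big),\qquad X_K\beta_i=\frac{\delta K}{\delta\gamma_i},\qquad X_K\gamma_i=-\frac{\delta K}{\delta\beta_i}.\tag{2.3}$$
For $f=0$, $W(\mathfrak g,f)$ is the current algebra of $\mathfrak g$.

We need two elementary facts. First, for $F\in\mathfrak g\otimes V$,
$$D_xF=0\ \Longrightarrow\ F=0.\tag{2.4}$$
Indeed, comparing the highest derivatives shows that $F$ is constant. It then commutes with $f$ and $\mathfrak g^e$, which generate $\mathfrak g$. Secondly, the Hamiltonian operator in (2.3), evaluated at the vacuum, is a matrix $J_0(\partial_x)$ with $\det J_0(\lambda)\ne0$ for $\lambda\neq0$. This follows from the invertibility of $\lambda+\mathrm{ad}f$. In particular $J_0$ is surjective on polynomial functions of $x$.

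Now fix a Hamiltonian $H\in V$ of weight $a+b$, $b>0$. Up to a total derivative its linear part is $(y,q)$, with $y\in\mathfrak g^f\cap\mathfrak g_{-b}$, possibly zero. Set $\partial_t=X_H$ and $A_t=P(\delta H/\delta q)$. Then $A_t$ has degree $b$, equals $y$ at the vacuum, and satisfies
$$\partial_xA_t-\partial_tA_x+[A_x,A_t]=0.\tag{2.5}$$

Let us turn to the coset. For $F\in\mathfrak m$ and $k\ge0$, let $F_{(k)}$ be the derivation of $V$ obtained from the flow of $\int x^kF\,dx$ by setting $x=0$. These modes span a Lie algebra $W^\infty$, in which composite fields count as independent generators, as in [1,4]. It contains the commuting elements $H_{(0)}=\partial_t$ and $L_{-1}=\partial_x$. The latter is the zero mode of $\frac12(A_x,A_x)+\sum\gamma_i\partial_x\beta_i$.

We reduce to the subalgebra
$$\widetilde{\mathcal H}=\{X\in W^\infty:\ \mathrm{ev}\circ X=0\},$$
which contains the modes of all composites $F\in\mathfrak m^2$. For $W_3^{(2)}$ it is spanned by these and the eight wedge modes, so it is the subalgebra used in [1].

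Since $J_0$ is surjective on polynomials, we can choose homogeneous modes $X_i$ of the basic fields such that the functionals $\mathrm{ev}\circ X_i$ form a basis of the graded dual of $M$. They span a complement of $\widetilde{\mathcal H}$. Each $X_i$ lowers the weight by some $w_i>0$, and each value $w_i$ occurs finitely often. We take
$$g=e^{xL_{-1}}e^{tH_{(0)}}\,\mathsf k,\qquad \mathsf k=\prod_ie^{\phi_i(x,t)X_i},$$
and impose the covariant constraints
$$\Omega=g^{-1}dg=\mathsf k^{-1}(L_{-1}dx+H_{(0)}dt)\,\mathsf k+\mathsf k^{-1}d\mathsf k\ \in\ \widetilde{\mathcal H}.\tag{2.6}$$
Only finitely many terms contribute to $\Omega$ in each weight.

To solve (2.6), note that $\mathsf k$ acts on $V$ by automorphisms. Hence $\chi=\mathrm{ev}\circ\mathsf k^{-1}$ is a homomorphism $V\to\mathbb C[\phi_i]$, graded if $\phi_i$ has weight $w_i$. Its linear part $-\sum\phi_i\,\mathrm{ev}\circ X_i$ is invertible, so $\chi$ is an isomorphism. Moreover,
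$$\mathrm{ev}\circ\Omega\circ\mathsf k^{-1}=\chi\circ(L_{-1}dx+H_{(0)}dt)-d\chi .$$
Therefore (2.6) is equivalent to
$$d\chi(F)=\chi(\partial_xF)\,dx+\chi(\partial_tF)\,dt\qquad\text{for all }F\in V.\tag{2.7}$$

The $dx$ part is the inverse Higgs effect. It expresses every $\phi_i$ as a differential polynomial in the essential fields $\chi(q),\chi(\beta),\chi(\gamma)$. The $dt$ part says exactly that these fields obey the flow of $H$. Thus the infinite set of constraints yields this flow and nothing else. A related description of jet variables as coordinates on a homogeneous space was given for the mKdV hierarchies in [15].

## 3 Interchange of $x$ and $t$

Linearize the flow of $H$ at the vacuum, $v_t=T(\partial_x)v$. By homogeneity,
$$\det T(\lambda)=c\,\lambda^{nb/a}.\tag{3.1}$$
We call $H$ *non-characteristic* if $c\ne0$. This condition involves only the linear and quadratic parts of $H$.

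**Theorem.** *Let $H$ be non-characteristic, with linear part $(y,q)$. Then $y$ satisfies (2.1) with $b$ in place of $a$, and*
$$d'=\tfrac12\Big(\frac{nb}{a}-\dim\mathfrak g^y\Big)$$
*is a non-negative integer. There is a weight-preserving isomorphism of commutative algebras between $V$ and $V'=W(\mathfrak g,y)\otimes B_{d'}$ with the following properties.*

1. *$\partial_t$ becomes the space derivative of $V'$.*
2. *$\partial_x$ becomes the flow of a non-characteristic Hamiltonian $H'$ with linear part $(f,p)$, where $p$ denotes the currents of $W(\mathfrak g,y)$.*
3. *The local charges in involution with $H$ generate the same flows as the local charges of $V'$ in involution with $H'$.*

By Sec. 2, the two coset spaces are then related by an invertible polynomial change of fields. It carries one set of constraints (2.6) into the other, with $x$ and $t$ interchanged.

The proof takes five steps. It combines the symplectic geometry of stationary flows, an idea going back to [16], with Moser's deformation argument as used for normal forms of Hamiltonian group actions [17].

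**Step 1. A symmetric form of the Hamiltonian property.** Let $\delta$ be the exterior differential on $V$, and put $\sigma_x=\sum\delta\beta_i\wedge\delta\gamma_i$. By (2.2) and (2.3), a derivation $X$ commuting with $\partial_x$ equals $X_K$ if and only if, for some $P\in\mathfrak g\otimes V$,
$$XA_x=D_xP,\qquad (P,\delta A_x)+\iota_X\sigma_x\equiv\delta K\mod\mathrm{Im}\,\partial_x.\tag{3.2}$$
Take $X=\partial_t$, $P=A_t$ and apply $\delta$. We obtain
$$(\delta A_x\wedge\delta A_t)=\partial_t\sigma_x-\partial_x\sigma_t,\tag{3.3}$$
with a closed two-form $\sigma_t$ of weight $b$. It is unique, since $\partial_x$ is injective on two-forms.

Conversely, suppose (2.5) and (3.3) hold with closed $\sigma_x,\sigma_t$. Write $\sigma_t=\delta\kappa$ by the polynomial Poincaré lemma. The one-form $(A_t,\delta A_x)+\iota_{\partial_t}\sigma_x-\partial_x\kappa$ is closed, hence exact, and we recover (3.2).

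Equations (2.5) and (3.3) are symmetric in $x$ and $t$. So, with $D_t=\partial_t+\mathrm{ad}A_t$, there is an $H'$ of weight $a+b$ such that
$$\partial_xA_t=D_tA_x,\qquad(A_x,\delta A_t)+\iota_{\partial_x}\sigma_t\equiv\delta H'\mod\mathrm{Im}\,\partial_t.\tag{3.4}$$

These relations are gauge invariant. Let $u\in\exp\bigoplus_{j>0}\mathfrak g_j\otimes V_j$, where $V_j$ is the subspace of weight $j$. Put $\eta=\delta u\,u^{-1}$ and, for $\mu=x,t$,
$$A^u_\mu=u^{-1}A_\mu u+u^{-1}\partial_\mu u,\qquad\sigma_\mu^u=\sigma_\mu+\delta(A_\mu,\eta).$$
Suppose $X$ commutes with $\partial_\mu$ and $XA_\mu=D_\mu P$. Set $\epsilon=\iota_X\eta$ and $P^u=u^{-1}(P+\epsilon)u$. Then $XA^u_\mu=D^u_\mu P^u$, and
$$\delta A_\mu^u=u^{-1}(\delta A_\mu+D_\mu\eta)u,$$
$$\iota_X\delta(A_\mu,\eta)=(D_\mu P,\eta)-(\delta A_\mu,\epsilon)+(A_\mu,[\epsilon,\eta]).$$
Since $\bigoplus_{j>0}\mathfrak g_j$ is isotropic, $(\epsilon,D_\mu\eta)=-(A_\mu,[\epsilon,\eta])$. Combining these formulas gives
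$$(P^u,\delta A^u_\mu)+\iota_X\sigma^u_\mu=(P,\delta A_\mu)+\iota_X\sigma_\mu+\partial_\mu(P,\eta).\tag{3.5}$$
Thus (3.2) and (3.4) are invariant. Applying $\delta$ to (3.5) shows that (3.3) is invariant too.

Include $y$ in an $sl(2)$ triple with $e'\in\mathfrak g_b$. Our aim is to find a gauge in which
$$A_t=y+p,\quad p\in\mathfrak g^{e'},\qquad\sigma_t=\sum_{i=1}^{d'}\delta\beta_i'\wedge\delta\gamma_i',\tag{3.6}$$
and in which $p,\beta',\gamma'$ and their $t$-derivatives freely generate $V$. In such a gauge, (3.4) is the condition (3.2) for $V'$.

**Step 2. Free generators.** The space $M$ is a free $\mathbb C[\partial_x]$-module of rank $n$. By (3.1), $\partial_t$ is injective on it, with cokernel of dimension $nb/a$. Being positively graded, $M$ is therefore a free $\mathbb C[\partial_t]$-module of rank $nb/a$.

Choose homogeneous $z^i\in\mathfrak m$ lifting a basis of $M/\partial_tM$. The elements $\partial_t^kz^i$ lift a basis of $M$, so they freely generate $V$. Let $I$ be the ideal generated by $\partial_tV$. Then $V/I=\mathbb C[z^i]$ is the algebra of functions on an affine space $Z$, the space of stationary solutions.

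**Step 3. A symplectic form.** Let $G$ be the adjoint group and $\theta=\psi^{-1}\delta\psi$ its Maurer–Cartan form. On $G\times Z$ consider the closed, left-invariant form
$$\varpi=\sigma_t-\delta(A_t,\theta).$$
It is unchanged by a gauge transformation accompanied by $\psi\to\psi u$. We claim that it is nondegenerate.

Give $\theta$ degree zero, so that $\varpi$ has weight $b$. Its determinant in the coframe $(\theta,\delta z^i)$ is then a weighted homogeneous polynomial on $Z$. If it is nonzero at $z=0$, it is a nonzero constant. So it suffices to examine the point $(1,0)$.

A smooth $n$-component function $v(x)$ defines, through its jet at each $x$, a tangent vector at the vacuum. When forms are evaluated on such functions, $\partial_x$ acts as $d/dx$ and $\partial_t$ acts by $v\mapsto Tv$. The tangent space $T_0Z$ consists of the solutions of $Tv=0$, which are polynomials by (3.1).

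Write $q_v=\delta A_x(v)$ and $B_v=\delta A_t(v)$. The linearization of (2.5) is
$$q_{Tv}=(\partial_x+\mathrm{ad}f)B_v+[q_v,y].\tag{3.7}$$
At $(1,0)$ we have, with all functions taken at $x=0$,
$$\varpi\big((\xi,v),(\zeta,w)\big)=\sigma_t(v,w)-(B_v,\zeta)+(B_w,\xi)+(y,[\xi,\zeta]).\tag{3.8}$$

Let $(\xi,v)$ lie in the kernel. Varying $\zeta$ gives $B_v(0)=[y,\xi]$. Extend $\xi$ to the solution of $(\partial_x+\mathrm{ad}f)\xi=q_v$. By (3.7) and $[f,y]=0$, the operator $\partial_x+\mathrm{ad}f$ annihilates $B_v-[y,\xi]$. Hence $B_v=[y,\xi]$ for all $x$.

For an arbitrary smooth $w$, Eqs. (3.3) and (3.7) now give
$$\frac d{dx}\sigma_t(v,w)=\sigma_x(v,Tw)-(q_v,B_w)+(q_w,B_v),$$
$$\frac d{dx}(\xi,B_w)=(\xi,q_{Tw})+(q_v,B_w)-(q_w,B_v).$$
So $N(w)=\sigma_t(v,w)+(\xi,B_w)$ satisfies
$$\frac d{dx}N(w)=\sigma_x(v,Tw)+(\xi,q_{Tw}).\tag{3.9}$$
If $Tw=0$, then $N(w)$ is constant. It vanishes at $x=0$ by the kernel condition, so it vanishes identically.

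Let $\rho$ be any smooth compactly supported $n$-component function. Solve $Tw=\rho$ with $w=0$ for $x\ll0$, by applying $c^{-1}\mathrm{adj}\,T$ to an iterated integral of $\rho$. For $x\gg0$, $w$ coincides with a polynomial solution of $Tw=0$. Thus $N(w)$ vanishes for large $|x|$, and (3.9) yields
$$\int\big[\sigma_x(v,\rho)+(\xi,q_\rho)\big]dx=0 .$$
Since $\rho$ is arbitrary, the $\beta,\gamma$ components of $v$ vanish and $\xi(x)\in[e,\mathfrak g]$. But $(\partial_x+\mathrm{ad}f)\xi\in\mathfrak g^e$, so the uniqueness in (2.2), at $q=0$, forces $\xi=0$. Then $q_v=0$ as well, and the claim is proved.

**Step 4. The normal form.** We first apply the usual Drinfeld–Sokolov gauge fixing [13] to $A_t$. The components of $A_t-y$ lie in the spaces $\mathfrak g_k$ with $k>-b$. Suppose those below level $k$ already lie in $\mathfrak g^{e'}$. Write the next one as $p_k-[y,\xi]$, with $p_k\in\mathfrak g^{e'}$ and $\xi\in[e',\mathfrak g]\cap\mathfrak g_{k+b}$. The transformation $e^\xi$ removes the second term and otherwise changes only higher components. After finitely many steps $A_t=y+p$. This procedure commutes with restriction to $Z$.

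In this gauge a kernel vector of (3.8) satisfies $\delta p(v)=[y,\xi]$, so both sides vanish. The kernel thus consists of the pairs $\xi\in\mathfrak g^y$, $v\in\ker\delta p$ with
$$\sigma_t(v,\cdot)+(\delta p(\cdot),\xi)=0.$$
As $\mathfrak g^y$ is dual to $\mathfrak g^{e'}$, nondegeneracy is equivalent to the two conditions

- (i) $\delta p:T_0Z\to\mathfrak g^{e'}$ is onto;
- (ii) $\sigma_t$ is nondegenerate on $\ker\delta p$.

Both hold by Step 3. By (i), every component of $p$ is nonzero and so has positive weight. This is (2.1) for $y$. By (ii), $\ker\delta p$ has even dimension $2d'=nb/a-\dim\mathfrak g^y$.

Choose a homogeneous Darboux basis of $\ker\delta p$. It allows us to complete $p$ to homogeneous coordinates $(p,\beta',\gamma')$ on $Z$ such that $\sigma^0=\sum\delta\beta_i'\wedge\delta\gamma_i'$ agrees with $\sigma_t$ on $\ker\delta p$ at the origin. The weights of $\beta'_i$ and $\gamma_i'$ add up to $b$.

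The forms
$$\varpi^s=\sigma^0+s(\sigma_t-\sigma^0)-\delta(y+p,\theta)$$
satisfy (i) and (ii) for every $s$. They are therefore nondegenerate, with determinants independent of $z$. Contracting with the Euler field, write $\sigma_t-\sigma^0=\delta\nu$, where $\nu$ has weight $b$ and vanishes at the origin. Define $Y_s$ by $\iota_{Y_s}\varpi^s=-\nu$.

This vector field is left-invariant, polynomial in $z$, of weight zero, and vanishes at $z=0$. Its projection to $Z$ preserves each finite-dimensional space $\mathbb C[Z]_j$, and $\theta(Y_s)$ lies in the nilpotent algebra $\bigoplus_{j>0}\mathfrak g_j\otimes\mathbb C[Z]_j$. Hence its flow exists for $0\le s\le1$.

By Cartan's formula the time-one map pulls $\varpi^1=\varpi$ back to $\varpi^0$. Its inverse has the form $(\psi,z)\mapsto(\psi u(z),\Phi(z))$, with $u$ a gauge transformation on $Z$ and $\Phi$ a graded polynomial automorphism. Writing $\theta^u$ for the Maurer–Cartan form of $\psi u$, we obtain
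$$\Phi^*\sigma^0-\delta(y+\Phi^*p,\theta^u)=\varpi=\sigma_t^u-\delta(A_t^u,\theta^u).$$
Compare the $\theta^u\wedge\theta^u$ terms and use $[\mathfrak g,\mathfrak g]=\mathfrak g$. This gives $A_t^u=y+\Phi^*p$, and then $\sigma^u_t=\Phi^*\sigma^0$. So (3.6) holds on $Z$ in the new coordinates.

Now lift $u$ and these coordinates to $V$ by means of the $z^i$, and repeat the Drinfeld–Sokolov gauge fixing. The latter is trivial modulo $I$, so it changes nothing on $Z$, and it gives $A_t=y+p$ in $V$. A two-form of weight $b$ contains no $\partial_t^kz^i$ with $k\geq1$, so $\sigma_t$ is determined by its restriction to $Z$. Hence (3.6) holds in $V$. The fields $p,\beta',\gamma'$ restrict to coordinates on $Z$, so by Step 2 they are free generators.

This proves statement 1, and (3.4) says that $\partial_x$ is the flow of $H'$. Gauge transformations equal $1$ at the vacuum, so $A_x$ still equals $f$ there, and the linear part of $H'$ is $(f,p)$. Finally, $H'$ is non-characteristic because $\partial_x$ is injective on $M$. This proves statement 2.

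**Step 5. Conserved charges.** Let $K$ be in involution with $H$. We may take it homogeneous. Its flow $\partial_s$ commutes with $\partial_x$ and $\partial_t$. In the original gauge, Step 1 provides $A_s$ and $\sigma_s$ obeying (2.5) and (3.3) for the pair $(x,s)$.

By the Bianchi identity, $D_x$ annihilates the $(t,s)$ curvature, which therefore vanishes by (2.4). The linearized flatness conditions $D_\mu\delta A_\nu=D_\nu\delta A_\mu$ imply
$$\partial_x(\delta A_t\wedge\delta A_s)+\partial_t(\delta A_s\wedge\delta A_x)+\partial_s(\delta A_x\wedge\delta A_t)=0 .$$
Substitute (3.3) into the last two terms and cancel $\partial_x$. The result is (3.3) for the pair $(t,s)$. By Step 1, $\partial_s$ is the flow of a density $K'$ in $V'$.

The bracket of $H'$ and $K'$ generates the zero flow, so it vanishes by (2.3) and (2.4) for $V'$. The same argument applies with $V$ and $V'$ exchanged. This completes the proof. ∎

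We close this Section with two comments.

First, the dual bracket does not depend on the choices made in Step 4. It is characterized by (3.2) with $t$ in place of $x$. That condition is gauge invariant, and its ingredients are fixed by $V$ and $H$. For the same reason, a second interchange returns the original bracket.

Second, the hypothesis on $H$ is necessary. If $c=0$, then $\partial_t$ has a kernel on $M$, and $V$ cannot be freely generated by homogeneous fields and their $t$-derivatives.

## 4 $x$-Drinfeld–Sokolov equations and other examples

**The case of Ref. [1].** Take $sl(3)$ with the principal grading, $f$ minimal, $a=2$, $b=1$ and $H=G^++G^-$. In the notation of [1], with a prime for $\partial_x$ and a dot for $\partial_t$, the flow is
$$\dot\phi_1=3(\xi^++\xi^-),\qquad\dot\xi^\pm=\tfrac32u_2\pm\tfrac12\phi_1'-\tfrac12\phi_1^2,$$
$$\dot u_2=\tfrac13(\xi^--\xi^+)'-\tfrac23\phi_1(\xi^++\xi^-).$$
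Here $\det T\propto\lambda^2$, $y$ is principal and $d'=0$, so the dual algebra is $W_3$, in agreement with [2]. With $\omega=\xi^+-\xi^-$, the change of fields and the dual flow are
$$\xi^\pm=\tfrac16\dot\phi_1\pm\tfrac12\omega,\qquad u_2=\tfrac19\ddot\phi_1+\tfrac13\phi_1^2,$$
$$\phi_1'=\dot\omega,\qquad\omega'=-\tfrac13\partial_t(\ddot\phi_1+4\phi_1^2).$$
Eliminating $\omega$ gives the $x$-Boussinesq equation (2.18) of [1], with its relative sign corrected.

**Drinfeld–Sokolov hierarchies.** Let $\mathfrak g$ have rank $r$ and Coxeter number $h$. Take the principal grading, $f$ principal, $a=1$ and $d=0$. Extend the grading by height to $\mathfrak g[z,z^{-1}]$, giving the spectral parameter $z$ height $-h$. Let $\mathfrak a$ be the centralizer of $\Lambda_1=f+ze_{\max}$, where $e_{\max}$ is a highest root vector.

We use two known results. For $m>0$ coprime to $h$, $\mathfrak a$ contains an element $\Lambda_m(z)$ of height $-m$ that is regular semisimple for $z\ne0$. With suitably normalized root vectors, its value at $z=0$ is
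$$y_m=\sum_{\mathrm{ht}\,\alpha=m}e_{-\alpha},$$
which is zero for $m>h$ ([18]; see also [19, Sec. 3]). Further, the $m$-th flow of the hierarchy is generated in $W(\mathfrak g,f)$ by a density $H_m$ of weight $m+1$. It has a Lax pair $\Lambda_1+q$, $\Lambda_m+B(z)$, with $B\in\mathfrak g[z]\otimes\mathfrak m$ [13].

By (2.4), the second member of this pair equals $A_t$ at $z=0$. Hence the linear part of $H_m$ is $(y_m,q)$.

Let us show that $H_m$ is non-characteristic. Suppose $T(\lambda)q_0=0$ with $\lambda\ne0$. The linearized Lax equation reads
$$(\lambda+\mathrm{ad}\Lambda_1)B_0(z)=[\Lambda_m,q_0],$$
with $B_0$ polynomial in $z$. The rational function $\xi=(\lambda+\mathrm{ad}\Lambda_1)^{-1}q_0$ is regular at $z=0$ and satisfies $[\Lambda_m,\xi]=B_0$. Its projection on $\mathfrak a$ is $\lambda^{-1}$ times that of $q_0$. Its remaining part is $(\mathrm{ad}\Lambda_m)^{-1}B_0$, which is regular for $z\neq0$. So $\xi$ is a polynomial in $z$.

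Suppose $\xi\neq0$, and let $\xi_k$ be its component of lowest height. All components of $q_0$ have positive height. If $k\le0$, then $[\Lambda_1,\xi_k]=0$, so $\xi_k\in\mathfrak a$. This is impossible, since the $\mathfrak a$-part of $\xi$ has positive height. If $k>0$, then $\xi$ is independent of $z$, and $[f,\xi_k]\in\mathfrak g^e\cap[f,\mathfrak g]=0$. This is also impossible, since $\mathfrak g^f$ has negative height. Hence $\xi=0$ and $q_0=0$.

Thus, *for every simple $\mathfrak g$ and every $m$ coprime to $h$, the Drinfeld–Sokolov hierarchy with $t_m$ as space variable is a commuting Hamiltonian hierarchy of*
$$W(\mathfrak g,y_m)\otimes B_{d'},\qquad 2d'=mr-\dim\mathfrak g^{y_m}.\tag{4.1}$$

Three cases deserve mention.

- For $m=h-1$, $y_m$ is minimal and its orbit has dimension $2h^\vee-2$, where $h^\vee$ is the dual Coxeter number. Since $\dim\mathfrak g=r(h+1)$, we get $d'=h^\vee-r-1$. This is the direct analogue of $W_3^{(2)}$ for every $\mathfrak g$. It needs no free fields for $sl(N)$ and $sp(2r)$, and $1,4,5,10,21$ pairs for $G_2,F_4,E_6,E_7,E_8$. For $sl(4)$ it agrees with the computation in [5].
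- For $m=h+1$ we have $y_m=0$ and $d'=0$. The dual of the principal $W$-algebra is then exactly the current algebra of $\mathfrak g$.
- The equality $d'=0$ is the rigidity condition for the Coxeter connections of [19]. By the classification given there, its only solution with $1<m<h$ in the exceptional types is $E_7$ with $m=7$. In that case $W(E_7)$ is dual to $W(E_7,A_2+3A_1)$, with 49 currents.

**Beyond the hierarchies.** Adding to $H_m$ any element of $\mathfrak m^3$ of weight $m+1$ changes neither $y$ nor $T$. So (4.1) is still the dual algebra.

For example, take $sl(2)$ with the trace form, $q=we$ and $H=\kappa w^3-\frac12w_x^2$. Put $\varphi=w_{xx}+3\kappa w^2$. Then
$$w_t=-\tfrac12\varphi_{xxx}+2w\varphi_x+w_x\varphi,\qquad A_t=\begin{pmatrix}-\frac12\varphi_x&w\varphi-\frac12\varphi_{xx}\\ \varphi&\frac12\varphi_x\end{pmatrix},$$
and $\sigma_t=\delta w_x\wedge\delta w$. This flow belongs to the KdV hierarchy only for $\kappa=-1$. For every $\kappa$, the dual fields are the $sl(2)$ currents $p=A_t$ and the pair $\beta'=w_x$, $\gamma'=w$. The dual Hamiltonian is
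$$H'=(f,p)+\gamma'(e,p)-\kappa\gamma'^3-\tfrac12\beta'^2 .$$

**Arbitrary nilpotent elements.** Take any $f$, with the Dynkin grading, $a=2$ and $d=0$. Let $q_j$ be the part of $q$ in $\mathfrak g_j$. Choose an even $\ell$ not less than any $j$ that occurs, and set
$$H=\tfrac12\sum_j\big(q_j,(\mathrm{ad}f)^j\,\partial_x^{\ell-j}q_j\big),\qquad b=2\ell+2 .$$
The form $(\,\cdot\,,(\mathrm{ad}f)^j\,\cdot\,)$ on $\mathfrak g^e\cap\mathfrak g_j$ is nondegenerate and has symmetry $(-1)^j$. Hence
$$\frac{\delta H}{\delta q}=\sum_j(\mathrm{ad}f)^j\partial_x^{\ell-j}q_j .$$
So $T(\lambda)$ is the product of $J_0(\lambda)$ and a matrix that is invertible for $\lambda\ne0$. Thus $H$ is non-characteristic, with $y=0$. We conclude that *every $W(\mathfrak g,f)$ is dual to the current algebra of $\mathfrak g$ with $\frac12\big[(\ell+1)\dim\mathfrak g^f-\dim\mathfrak g\big]$ pairs $\beta\gamma$.*

## 5 Conclusion

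We have shown that the covariant reduction of any classical $W(\mathfrak g,f)$ gives, to all orders, the flow of the generator attached to $t$. Whenever this flow can be read as an evolution in $x$, it is also the covariant reduction of $W(\mathfrak g,y)$ with free fields. The two algebras arise from the two components of one flat connection, and the commuting nilpotent elements $f$ and $y$ are the vacuum values of these components.

This answers the question raised in [1]. The algebras $W_3$ and $W_3^{(2)}$ have the same space of coset fields and the same constraints, with $x$ and $t$ interchanged. They form one instance of a duality that holds for all simple Lie algebras and does not require integrability.

Our arguments are classical and concern homogeneous polynomial Hamiltonians. We have not treated the Miura and Toda reductions of [1], or the three-dimensional coset proposed there. Whether the duality has a quantum counterpart remains open.
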